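\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\title[The dilation property of modulation spaces]
{A short proof of the dilation property of modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugimoto and Tomita found the best power of $\lambda$ in the estimate for
the dilation $f(t)\mapsto f(\lambda t)$ on the modulation spaces $M^{p,q}$,
$1\le p,q\le\infty$. We derive their estimates, for all $p$, $q$ and
$\lambda$, from a single chain of inequalities, which consists of
Minkowski's inequality and the Hausdorff--Young inequality. Their
optimality follows from one Gaussian integral. For a Gaussian window, the
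same argument gives the exact operator norm. The optimality of Toft's
inclusions between Besov spaces and modulation spaces is then obtained
without further examples.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Feichtinger's modulation spaces $M^{p,q}$ \cite{Feichtinger} measure a
function by looking at it through a window, which is moved in both position
and frequency. They are basic in time-frequency analysis
\cite{Grochenig}, and they are also used for pseudo-differential operators
and dispersive equations. Since the window has a fixed width, their norms
are in general not homogeneous under the dilation
$f_\lambda(t)=f(\lambda t)$, $t\in\R^n$, $\lambda>0$.

The best possible bound for $\|f_\lambda\|_{M^{p,q}}$ by a power of
$\lambda$ was found by Sugimoto and Tomita \cite{ST}. Their proof divides
the square of exponents into three regions for $\lambda\ge1$ and three for
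$\lambda\le1$. It combines endpoint estimates by duality and complex
interpolation of modulation spaces, and shows optimality with the help of
infinite series of wave packets. The result was extended to matrix
dilations by Cordero and Nicola \cite{CN1}, to weighted spaces by Cordero
and Okoudjou \cite{CO}, and to $\alpha$-modulation spaces with
$0<p,q\le\infty$ by Han and Wang \cite{HW}, who work with frequency
decompositions and complex interpolation. Guo, Luo and Zhao \cite{GLZ}
determined the operator norm up to constants, using three kinds of test
functions for the lower bound. The upper bounds in \cite{CO,GLZ} rely on
the theorem of \cite{ST}.

The purpose of this article is to prove that theorem without a division
into regions, and without duality, interpolation, discretization or
approximation in modulation spaces.

For $1\le p,q\le\infty$ and $1/p+1/p'=1$, the relevant indices are
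\begin{align*}
\mu_1(p,q)&=\max\Big\{-\frac1p,\ \frac1q-1,\ \frac1q-\frac2p\Big\}
=\frac1q-\frac1p-\frac1{\max(p,p',q)},\\
\mu_2(p,q)&=\min\Big\{-\frac1p,\ \frac1q-1,\ \frac1q-\frac2p\Big\}
=\frac1q-\frac1p-\frac1{\min(p,p',q)},
\end{align*}
and $\nu_j(p,q)=\mu_j(p,q)+1/p$, $j=1,2$. They coincide with the indices
of the same names in \cite{ST}. Parts (1) and (2) of the following theorem
are \cite[Theorem 1.1]{ST}. We have not found part (3) in the literature.

\begin{thm}\label{1.1}
Let $1\le p,q\le\infty$, and let $\gamma\in\R$. Consider the estimate
\begin{equation}\label{est}
\|f_\lambda\|_{M^{p,q}}\le C\lambda^{\gamma}\|f\|_{M^{p,q}},
\qquad f\in M^{p,q}(\R^n),
\end{equation}
where $C$ is to be independent of $f$ and $\lambda$.
\begin{enumerate}
\item It holds for $\lambda\ge1$ if and only if $\gamma\ge n\mu_1(p,q)$.
\item It holds for $0<\lambda\le1$ if and only if $\gamma\le n\mu_2(p,q)$.
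\item If the norm is defined with the window $e^{-|t|^2/4}$, then for
every $\lambda>0$
\[
\sup_{f\ne0}\frac{\|f_\lambda\|_{M^{p,q}}}{\|f\|_{M^{p,q}}}
=\max\big\{\lambda^{-n/p},\ \lambda^{n(1/q-1)},\ \lambda^{n(1/q-2/p)}\big\}.
\]
\end{enumerate}
\end{thm}

The idea is as follows. Dilating $f$ amounts to changing the width of the
window. If we take a Gaussian short-time Fourier transform of $f$, and
then a second one in the position variable, we get the transform of $f$
with a wider Gaussian window. The two frequency variables then enter only
through a linear combination, so one of them can be integrated out by
translation invariance. The estimate thus reduces to changing the order of
three integrations, and the numbers $\max(p,p',q)$ and $\min(p,p',q)$ are
just the exponents for which Minkowski's inequality allows this. The
classical Hausdorff--Young inequality suffices for (1) and (2). Its sharp
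form is used only for (3).

Several ingredients are known. Placing the Hausdorff--Young inequality
between two applications of Minkowski's inequality is the standard way to
treat $L^p$-valued Fourier transforms (Peetre \cite{Peetre}). In our
setting this step amounts to the inclusions
$M^{p,\min(p,p')}\hookrightarrow L^p\hookrightarrow M^{p,\max(p,p')}$
(Toft \cite{Toft}), which we do not need to quote. The sharp
Hausdorff--Young inequality was applied to short-time Fourier transforms
by Lieb \cite{Lieb}. Finally, it is observed in \cite{ST} that a fixed
Gaussian does not always give the critical order. We shall see that
Gaussians with a complex parameter do. Their norms were computed, in
equivalent form and for other sharpness questions, by Cordero and Nicola
\cite[Lemma 3.1]{CN2}.

The second result of \cite{ST} concerns Toft's inclusions
\cite[Theorem 3.1]{Toft}
\[
B^{p,q}_{n\nu_1(p,q)}(\R^n)\hookrightarrow M^{p,q}(\R^n)
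\hookrightarrow B^{p,q}_{n\nu_2(p,q)}(\R^n),
\]
and says that neither can be improved.

\begin{thm}\label{1.2}
Let $1\le p,q\le\infty$ and $s\in\R$.
\begin{enumerate}
\item The inclusion $B^{p,q}_s(\R^n)\hookrightarrow M^{p,q}(\R^n)$
requires $s\ge n\nu_1(p,q)$.
\item The inclusion $M^{p,q}(\R^n)\hookrightarrow B^{p,q}_s(\R^n)$
requires $s\le n\nu_2(p,q)$.
\end{enumerate}
\end{thm}

In \cite{ST} this is proved with a further set of examples, and (2) is
stated for $p,q<\infty$. The full range is due to Wang and Huang
\cite{WH}. We show that a better inclusion would give a better dilation
estimate, which is impossible.

Section \ref{section2} contains the definitions and the two classical
inequalities. Theorem \ref{1.1} is proved in Section \ref{section3}, and
Theorem \ref{1.2} in Section \ref{section4}.

\section{Preliminaries}\label{section2}

We write $\hat f(\xi)=\calF f(\xi)=\int_{\R^n}e^{-i\xi\cdot t}f(t)\,dt$
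and $m(D)f=\calF^{-1}[m\hat f\,]$. For $m\in\calS(\R^n)$ and
$f\in\calS'(\R^n)$, the function $m(D)f$ is smooth, with derivatives of
polynomial growth, and
\begin{equation}\label{scale}
m(D)(f_\lambda)=\big(m(\lambda D)f\big)_\lambda .
\end{equation}
In an iterated norm such as $L^q_\xi L^p_x$, the rightmost norm is taken
first. Norms may have the value $+\infty$.

Given a window $\varphi\in\calS(\R^n)\setminus\{0\}$, let
$V_\varphi f(x,\xi)=\int f(t)\overline{\varphi(t-x)}e^{-i\xi\cdot t}\,dt$,
understood as a distributional pairing. This is a continuous function of
$(x,\xi)$. The space $M^{p,q}(\R^n)$ is the set of $f\in\calS'(\R^n)$ for
which $\|f\|_{M^{p,q}}=\|V_\varphi f\|_{L^q_\xi L^p_x}$ is finite. It
contains $\calS(\R^n)$, and its norm does not change when $f$ is multiplied
by $e^{i\xi_0\cdot t}$. Any two windows give equivalent norms
\cite[Proposition 11.3.2]{Grochenig}. If $\psi=\hat\varphi$ is real, then
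$V_\varphi f(x,\xi)=e^{-ix\cdot\xi}\psi(D-\xi)f(x)$, so that
\begin{equation}\label{norm}
\|f\|_{M^{p,q}}=\|\psi(D-\xi)f(x)\|_{L^q_\xi L^p_x}.
\end{equation}

To define Besov spaces, take a smooth partition of unity
$\sum_{j\ge0}\varphi_j=1$, where $\varphi_0$ is supported in
$\{|\xi|\le2\}$, $\varphi_1$ is supported in $\{1\le|\xi|\le4\}$, and
$\varphi_j=\varphi_1(2^{1-j}\,\cdot)$ for $j\ge1$. Then
$\|f\|_{B^{p,q}_s}$ is the $\ell^q$-norm of the sequence
$\{2^{js}\|\varphi_j(D)f\|_{L^p}\}_{j\ge0}$.

For $\operatorname{Re}z>0$, we use the heat kernel
\[
G_z(t)=(4\pi z)^{-n/2}e^{-|t|^2/(4z)},\qquad
\widehat{G_z}(\xi)=e^{-z|\xi|^2}.
\]
For $b>0$ and $1\le r\le\infty$, a change of variables gives
\begin{equation}\label{Gnorm}
\|G_b\|_{L^{r'}}=b^{-n/(2r)}\|G_1\|_{L^{r'}},\qquad
\|\widehat{G_b}\|_{L^r}=b^{-n/(2r)}\|\widehat{G_1}\|_{L^r}.
\end{equation}

\begin{lem}[Minkowski]\label{2.1}
If $F(u,v)$ is measurable and $1\le s\le r\le\infty$, then
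$\|F\|_{L^r_uL^s_v}\le\|F\|_{L^s_vL^r_u}$.
\end{lem}

\begin{lem}[Hausdorff--Young; Beckner \cite{Beckner}]\label{2.2}
Let $1\le r\le\infty$. There is a constant $H_r>0$ such that, for all
$k\in\calS(\R^n)$,
\[
\|\hat k\|_{L^r}\le H_r\|k\|_{L^{r'}}\quad\text{if } r\ge2,\qquad
\|\hat k\|_{L^r}\ge H_r\|k\|_{L^{r'}}\quad\text{if } r\le2.
\]
The classical value is $H_r=(2\pi)^{n/r}$. By Beckner's theorem, one may
also take $H_r=\|\widehat{G_1}\|_{L^r}/\|G_1\|_{L^{r'}}$.
\end{lem}

The case $r\le2$ is the case $r'\ge2$ applied to $\hat k$, by Fourier
inversion and because the Fourier transform of a Gaussian is a Gaussian.

\section{Dilations on modulation spaces}\label{section3}

Fix $1\le p,q\le\infty$. For $a>0$ and $f\in\calS'(\R^n)$, set
\[
U_af(x,\xi)=e^{-a|D-\xi|^2}f(x),\qquad
N_a(f)=\|U_af\|_{L^q_\xi L^p_x}.
\]
In this section we use the window $G_1$, so that $\|f\|_{M^{p,q}}=N_1(f)$
by \eqref{norm}. By \eqref{scale} we have
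$U_1(f_\lambda)(x,\xi)=U_{\lambda^2}f(\lambda x,\xi/\lambda)$, and hence
\begin{equation}\label{dil}
\|f_\lambda\|_{M^{p,q}}=\lambda^{n(1/q-1/p)}N_{\lambda^2}(f).
\end{equation}
It therefore remains to see how $N_a(f)$ depends on $a$. For this we
complete a square: if $a,b>0$ and $w,\zeta\in\R^n$, then
\begin{equation}\label{square}
a|w|^2+b|w-\zeta|^2=a\theta|\zeta|^2+(a+b)|w-\theta\zeta|^2,
\qquad\theta=\frac b{a+b}.
\end{equation}

\begin{lem}\label{3.1}
Let $\kappa_r=H_r\|G_1\|_{L^{r'}}/\|\widehat{G_1}\|_{L^r}$. If
$r\ge\max(p,p',q)$, then
\[
(a+b)^{n/(2r)}N_{a+b}(f)\le\kappa_r\,a^{n/(2r)}N_a(f)
\]
for all $a,b>0$ and $f\in\calS'(\R^n)$. If $1\le r\le\min(p,p',q)$, then
the reverse inequality holds.
\end{lem}

\begin{proof}
Set
\[
K(x,y,\eta)=G_b(y)\,e^{-i\eta\cdot y}\,U_af(x+y,\eta).
\]
This is a Schwartz function of $y$. Let $\hat K(x,\zeta,\eta)$ be its
Fourier transform in $y$. Since
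$\int G_b(y)e^{-i\xi\cdot y}u(x+y)\,dy=e^{-b|D-\xi|^2}u(x)$, the identity
\eqref{square} gives
\[
\hat K(x,\zeta,\eta)
=e^{-b|D-\eta-\zeta|^2}e^{-a|D-\eta|^2}f(x)
=\widehat{G_{a\theta}}(\zeta)\,U_{a+b}f(x,\eta+\theta\zeta).
\]
Suppose that $r\ge\max(p,p',q)$. Then
\begin{alignat*}{2}
\|\widehat{G_{a\theta}}\|_{L^r}\,N_{a+b}(f)
&=\|\hat K\|_{L^r_\zeta L^q_\eta L^p_x}
&\qquad&\text{(translation in $\eta$)}\\
&\le\|\hat K\|_{L^q_\eta L^p_xL^r_\zeta}
&&\text{(Lemma \ref{2.1} twice; $r\ge q$, $r\ge p$)}\\
&\le H_r\|K\|_{L^q_\eta L^p_xL^{r'}_y}
&&\text{(Lemma \ref{2.2}; $r\ge2$)}\\
&\le H_r\|K\|_{L^q_\eta L^{r'}_yL^p_x}
&&\text{(Lemma \ref{2.1}; $r'\le p$)}\\
&=H_r\|G_b\|_{L^{r'}}\,N_a(f)
&&\text{(translation in $x$).}
\end{alignat*}
If $r\le\min(p,p',q)$, then $r\le q$, $r\le p$, $r\le2$ and $r'\ge p$, so
all three inequalities are reversed. In either case, we insert
\eqref{Gnorm} and multiply by $(ab)^{n/(2r)}$. As $b/\theta=a+b$, this
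gives the assertion.
\end{proof}

The next lemma supplies all the examples that we need.

\begin{lem}\label{3.2}
Let $z=\sigma+i\tau$ with $\sigma>0$ and $\tau\in\R$. For every
$\lambda>0$,
\[
\frac{\|(G_z)_\lambda\|_{M^{p,q}}}{\|G_z\|_{M^{p,q}}}
=\lambda^{-n/p}
\left|\frac{\lambda^2+z}{1+z}\right|^{n(1/p-1/2)}
\left(\frac{\lambda^2+\sigma}{1+\sigma}\right)^{n(1/q-1/p)/2}.
\]
\end{lem}

\begin{proof}
Let $\omega_0=a\xi/(a+\sigma)$. By \eqref{square}, the Fourier transform of
$U_aG_z(\cdot,\xi)$ at the point $\omega$ is
\[
e^{-a|\omega-\xi|^2-z|\omega|^2}
=e^{-\frac{a\sigma}{a+\sigma}|\xi|^2}\,
e^{-(a+z)|\omega-\omega_0|^2}\,
e^{-2i\tau\omega\cdot\omega_0+i\tau|\omega_0|^2}.
\]
Thus
$|U_aG_z(x,\xi)|
=e^{-\frac{a\sigma}{a+\sigma}|\xi|^2}|G_{a+z}(x-2\tau\omega_0)|$.
Since
\[
|G_{a+z}(x)|=(4\pi|a+z|)^{-n/2}
\exp\Big(-\frac{(a+\sigma)|x|^2}{4|a+z|^2}\Big),
\]
we obtain
\[
N_a(G_z)=c\,|a+z|^{n(1/p-1/2)}(a+\sigma)^{-n/(2p)}
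\Big(\frac{a+\sigma}{a\sigma}\Big)^{n/(2q)},
\]
where $c>0$ depends only on $n$, $p$ and $q$. Now take $a=\lambda^2$ and
$a=1$, and use \eqref{dil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $\Gamma(\lambda)$ be the maximum in part (3). It equals
$\lambda^{n\mu_1(p,q)}$ for $\lambda\ge1$, and $\lambda^{n\mu_2(p,q)}$ for
$\lambda\le1$.

For $\lambda>1$, apply Lemma \ref{3.1} with $a=1$, $a+b=\lambda^2$ and
$r=\max(p,p',q)$. For $\lambda<1$, apply it with $a=\lambda^2$, $a+b=1$ and
$r=\min(p,p',q)$. We get $N_{\lambda^2}(f)\le C\lambda^{-n/r}N_1(f)$, with
$C=\kappa_r$ and $C=1/\kappa_r$ respectively. By \eqref{dil},
\begin{equation}\label{upper}
\|f_\lambda\|_{M^{p,q}}
\le C\lambda^{n(1/q-1/p-1/r)}\|f\|_{M^{p,q}}
=C\,\Gamma(\lambda)\|f\|_{M^{p,q}}.
\end{equation}
The case $\lambda=1$ is trivial.

Conversely, fix $\lambda>0$, take $z=R$, $z=1/R$ and $z=1/R+iR$ in Lemma
\ref{3.2}, and let $R\to\infty$. The quotient tends to $\lambda^{-n/p}$,
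$\lambda^{n(1/q-1)}$ and $\lambda^{n(1/q-2/p)}$ respectively. Therefore
\begin{equation}\label{lower}
\sup_{f\in\calS(\R^n)\setminus\{0\}}
\frac{\|f_\lambda\|_{M^{p,q}}}{\|f\|_{M^{p,q}}}\ge\Gamma(\lambda).
\end{equation}

By \eqref{upper} and \eqref{lower}, the estimate \eqref{est} holds on a
range of $\lambda$ exactly when $\lambda^{-\gamma}\Gamma(\lambda)$ is
bounded there. This proves (1) and (2), for any window, by the equivalence
of norms. With Beckner's value of $H_r$ we have $\kappa_r=1$, so $C=1$ in
\eqref{upper}, and (3) follows.
\end{proof}

\section{Inclusions between Besov spaces and modulation spaces}
\label{section4}

Fix a real function $\psi\in C^\infty(\R^n)$ which is supported in
$\{|\xi|\le1\}$ and equals $1$ on $\{|\xi|\le1/2\}$. In this section we use
the norm \eqref{norm} with this $\psi$. Then \eqref{lower} remains true up
to a constant factor. We let $\lambda=2^k$ with an integer $k\ge2$. The
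constants $C$, and those implicit in the equivalence $\sim$, depend only on
$n$, $p$, $q$, $s$, the fixed cutoff functions, and the norm of the
inclusion under consideration.

\begin{lem}\label{4.1}
For $g\in\calS(\R^n)$,
\[
\big\|\,\|\psi(D/\lambda-\eta)g\|_{M^{p,q}}\big\|_{L^q_\eta}
\sim\|g\|_{M^{p,q}}.
\]
\end{lem}

\begin{proof}
Set $A(\xi)=\|\psi(D-\xi)g\|_{L^p}$ and
$A(\xi,\eta)=\|\psi(D-\xi)\psi(D/\lambda-\eta)g\|_{L^p}$. Young's
inequality gives $A(\xi,\eta)\le\|\calF^{-1}\psi\|_{L^1}A(\xi)$. Since
$\lambda\ge4$, the function $\psi(\cdot/\lambda-\eta)$ equals $1$ on the
support of $\psi(\cdot-\xi)$ if $|\eta-\xi/\lambda|\le1/4$, and vanishes
there if $|\eta-\xi/\lambda|>2$. Hence
\[
\mathbf 1_{\{|\eta-\xi/\lambda|\le1/4\}}A(\xi)\le A(\xi,\eta)
\le C\,\mathbf 1_{\{|\eta-\xi/\lambda|\le2\}}A(\xi).
\]
Take the $L^q$-norm in $(\xi,\eta)$, integrating first in $\eta$.
\end{proof}

\begin{lem}\label{4.2}
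Let $u\in\calS(\R^n)$, and let $\hat u$ be supported in a closed ball of
radius $\lambda$. Then there is $\xi_0\in\R^n$ such that
$v(t)=e^{i\xi_0\cdot t}u(t)$ satisfies
$\|v\|_{B^{p,q}_s}\sim\lambda^s\|u\|_{L^p}$.
\end{lem}

\begin{proof}
Choose $\xi_0$ so that the center of the ball is moved to a point of length
$3\lambda$. Then $\hat v$ is supported in
$\{2^{k+1}\le|\xi|\le2^{k+2}\}$, so $\varphi_j(D)v=0$ unless
$k\le j\le k+3$. The sum of the four remaining norms
$\|\varphi_j(D)v\|_{L^p}$ is at least $\|v\|_{L^p}$ by the triangle
inequality, and at most $C\|v\|_{L^p}$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
For $f\in\calS(\R^n)$ and $\eta\in\R^n$, set
\[
u_\eta=\psi(D/\lambda-\eta)(f_\lambda)=\big(\psi(D-\eta)f\big)_\lambda .
\]
Its Fourier transform is supported in a ball of radius $\lambda$. By Lemma
\ref{4.1} and \eqref{norm},
\begin{equation}\label{pieces}
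\big\|\,\|u_\eta\|_{M^{p,q}}\big\|_{L^q_\eta}\sim\|f_\lambda\|_{M^{p,q}},
\qquad
\big\|\,\|u_\eta\|_{L^p}\big\|_{L^q_\eta}=\lambda^{-n/p}\|f\|_{M^{p,q}}.
\end{equation}

Suppose that $B^{p,q}_s\hookrightarrow M^{p,q}$. Since the $M^{p,q}$-norm
is invariant under modulations, Lemma \ref{4.2} gives
$\|u_\eta\|_{M^{p,q}}\le C\lambda^s\|u_\eta\|_{L^p}$. By \eqref{pieces},
\[
\|f_\lambda\|_{M^{p,q}}\le C\lambda^{s-n/p}\|f\|_{M^{p,q}}.
\]
Hence $\lambda^{n\mu_1(p,q)}\le C\lambda^{s-n/p}$ by \eqref{lower}. Letting
$k\to\infty$, we get $s\ge n\nu_1(p,q)$.

Suppose that $M^{p,q}\hookrightarrow B^{p,q}_s$. Now Lemma \ref{4.2} gives
$\lambda^s\|u_\eta\|_{L^p}\le C\|u_\eta\|_{M^{p,q}}$, and so
\[
\lambda^{s-n/p}\|f\|_{M^{p,q}}\le C\|f_\lambda\|_{M^{p,q}}.
\]
Replace $f$ by $f_{1/\lambda}$ and use \eqref{lower} at $1/\lambda$. This
yields $\lambda^{-n\mu_2(p,q)}\le C\lambda^{n/p-s}$. Letting $k\to\infty$,
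we get $s\le n\nu_2(p,q)$.
\end{proof}

\end{document}
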